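\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pinf}{\partial_{\infty}}

\begin{document}

\title[Smooth solvability of the asymptotic Plateau problem]{On the smooth solvability of the asymptotic Plateau problem for CMC hypersurfaces in rank 1 symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^{n}$, $n\geq8$, be a rank $1$ symmetric space of noncompact type whose horospheres have mean curvature $h$, and let $|H|<h$. If $M$ is $\mathbb{CH}^{4}$, $\mathbb{HH}^{2}$ or $\mathbb{OH}^{2}$, assume that $H=0$. We prove that some real analytic cooriented hypersurface $\Gamma\subset\pinf M$ spans no smooth, complete, properly embedded hypersurface of constant mean curvature (CMC) $H$. No symmetry or stability of the spanning hypersurface is assumed.

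For the hyperbolic space $\mathbb{H}^{n}$ this settles a question of B. Guan and J. Spruck in every dimension and for every $|H|<1$: all smooth boundaries span smooth solutions if and only if $n\leq7$. In the opposite direction we prove that, in any rank $1$ symmetric space of noncompact type and dimension $n\geq4$, every $C^{2}$ boundary spans exactly one smooth solution when $|H|$ is close enough to $h$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^{n}=\mathbb{FH}^{m}$, $n\geq3$, be a rank $1$ symmetric space of noncompact type. Here $\mathbb{F}$ is the algebra of real numbers, complex numbers, quaternions or octonions, $d=\dim_{\mathbb{R}}\mathbb{F}$ and $n=dm$. We write $\mathbb{H}^{n}$ for the real hyperbolic space. The metric is normalized so that the largest sectional curvature is $-1$. Horospheres then have mean curvature
\[
h=\frac{Q}{n-1},\qquad Q=n+d-2 .
\]
We denote by $\overline{M}=M\cup\pinf M$ the geometric compactification, and by $\pinf A$ the part of the closure of a set $A\subset\overline M$ which lies in the sphere $\pinf M$.

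Let $K\subset\pinf M$ be a compact domain bounded by a nonempty embedded hypersurface $\Gamma$, and put $\Omega=\pinf M\setminus K$. By a \emph{solution of the asymptotic Plateau problem} $P(K,H)$ we mean a closed domain $F\subset M$ with
\[
\pinf F=K,\qquad\pinf(M\setminus F)=\overline{\Omega},
\]
whose boundary $S$ is smooth and has CMC $H$ with respect to the inner normal. Thus $S$ is complete and properly embedded, $\pinf S=\Gamma$, and $S$ separates the two sides of $\Gamma$. We say that $\Gamma$ \emph{spans} $S$. The choice of the side $K$ fixes the sign of $H$, and $P(K,H)$ is equivalent to $P(\overline{\Omega},-H)$. Comparison with horospheres shows that $|H|<h$ is necessary.

Weak solutions are provided by Geometric Measure Theory. In $\mathbb{H}^{n}$ they were found by M. T. Anderson \cite{A} for $H=0$, and by Y. Tonegawa \cite{T} and H. Alencar and H. Rosenberg \cite{AR} for $|H|<1$. More general Hadamard manifolds are treated by U. Lang \cite{La} and by J.-B. Casteras, I. Holopainen and J. Ripoll \cite{CHR}. These solutions are smooth if $n\leq7$. Otherwise they may have a singular set of dimension $n-8$.

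B. Guan and J. Spruck \cite{GS} raised the question of finding a \emph{smooth} solution. In arbitrary dimension, positive answers have been obtained when the shape of $\Gamma$ forces the solution to be a graph. In $\mathbb{H}^{n}$ this covers mean convex boundaries (F. H. Lin \cite{L}, B. Nelli and J. Spruck \cite{NS}) and starshaped ones (R. Hardt and F. H. Lin \cite{HL} for $H=0$, and \cite{GS}). Casteras and Ripoll \cite{CR} extended the latter result to rank $1$ symmetric spaces, for $|H|<1$ and for boundaries that meet exactly once each nonsingular orbit of a helicoidal group of isometries.

In this paper we study the question with no hypothesis on the shape of $\Gamma$. Our main result is the following.

\begin{theorem}
\label{main}
Let $M$ be a rank $1$ symmetric space of noncompact type of dimension $n\geq8$ and let $|H|<h$. If $M$ is $\mathbb{CH}^{4}$, $\mathbb{HH}^{2}$ or $\mathbb{OH}^{2}$, assume that $H=0$. Then there is a domain $K\subset\pinf M$, bounded by a real analytic product of two spheres, such that $P(K,H)$ has no solution.
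\end{theorem}

Together with \cite{T}, \cite{AR}, this gives the exact answer in the hyperbolic space.

\begin{corollary}
Let $n\geq3$ and $|H|<1$. The problem $P(K,H)$ in $\mathbb{H}^{n}$ has a solution for every smooth domain $K$ if and only if $n\leq7$.
\end{corollary}

The domain in Theorem \ref{main} depends on $H$. Our second result shows that this cannot be avoided. It also gives smooth solutions, in all the dimensions concerned, for boundaries of arbitrary shape and topology.

\begin{theorem}
\label{exist}
Let $M$ be a rank $1$ symmetric space of noncompact type of dimension $n\geq4$ and let $K\subset\pinf M$ have $C^{2}$ boundary. Then there is $H_{0}<h$ such that $P(K,H)$ has exactly one solution whenever $H_{0}<|H|<h$. For $H_{0}<H<h$ the corresponding hypersurfaces are strictly convex, diffeomorphic to $\Omega$, and foliate the intersection with $M$ of a neighborhood of $\Omega$ in $\overline{M}$.
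\end{theorem}

Let us indicate the closest earlier work. In Euclidean space, the two sides of a minimizing cone with an isolated singularity are foliated by smooth minimal hypersurfaces, which serve as barriers. This goes back to E. Bombieri, E. De Giorgi and E. Giusti \cite{BDG} and to R. Hardt and L. Simon \cite{HS}. For $H=0$ these barriers can be transplanted to the ball model, and we claim no novelty for Theorem \ref{main} when $H=0$ and $M=\mathbb{H}^{n}$. For $H\neq0$ the singular solution is no longer a cone, and neither it nor its boundary is explicit. We use the equivariant method of \cite{BDG}, \cite{Law}, \cite{Hs}, but the scaling which orders the Euclidean barriers is not available.

The proof of Theorem \ref{exist} follows the idea of R. Mazzeo and F. Pacard \cite{MP}, who obtained compact CMC hypersurfaces in asymptotically hyperbolic manifolds from the Yamabe equation at infinity. In our case the hypersurfaces are noncompact, and the equation at infinity is a subelliptic version of that of C. Loewner and L. Nirenberg \cite{LN}.

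Two questions are left open. We do not know whether Theorem \ref{main} holds for $H\neq0$ in the three excepted spaces. We also make no claim about generic boundaries; for the Euclidean Plateau problem, generic smoothness is known up to dimension $11$ \cite{CMSW}.

The main tool for Theorem \ref{main} is the construction of two ordered families of complete CMC hypersurfaces which close in on a singular one (Theorem \ref{barriers} below). Their ordering comes from an explicit positive supersolution of the Jacobi equation, valid for all $0\leq H<h$.

\section{Proofs of the results}

The mean curvature of the boundary of a domain is always taken with respect to the inner normal. It equals $\operatorname{div}\nu/(n-1)$, where $\nu$ is the outer unit normal. We call \emph{barrier} the closure in $\overline{M}$ of a domain of $M$ whose boundary in $M$ is smooth, connected and noncompact. Continuity and convergence of compact subsets of $\overline{M}$ refer to the Hausdorff topology. Both theorems use the following form of the tangency principle.

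\begin{lemma}
\label{slide}
Let $F$ solve $P(K,H)$. Let $R_{t}$ be a continuous family of barriers, parametrized by an interval, with boundaries of mean curvature at most $H$ and with $\pinf R_{t}\subset\operatorname{Int}K$. Assume that at one end of the interval $R_{t}$ converges to a compact subset of $\operatorname{Int}K$. Then $R_{t}\cap M\subset\operatorname{Int}F$ for all $t$.
\end{lemma}

\begin{proof}
The set of $t$ for which $R_{t}$ misses the closure of $M\setminus F$ in $\overline{M}$ is open and nonempty. At a boundary point $t$ of this set we have $R_{t}\cap M\subset F$, and the boundary $\Sigma$ of $R_{t}$ touches $S=\partial F$ at a point of $M$. The strong maximum principle gives $\Sigma\subset S$. This is impossible because $\varnothing\neq\pinf\Sigma\subset\operatorname{Int}K$.
\end{proof}

Fix $o\in M$ and split $T_{o}M=\mathbb{F}^{m}$ into two coordinate $\mathbb{F}$-subspaces of real dimensions $p+1$ and $q+1$. Let $r$ be the distance to $o$, and let $\tau\in[0,\pi/2]$ be the angle at $o$ with the first summand. The function $\tau$ extends to $\pinf M$. For the spaces of dimension $n\geq8$ other than the three excepted ones we take
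\[
(p,q)=(2,4)\ \text{ if }M=\mathbb{H}^{8},\qquad(p,q)=(3,n-5)\ \text{ otherwise.}
\]
In the second case $d\in\{1,2,4\}$ and $n\geq8+d$. Hence, putting $e=d-1$, in both cases
\begin{equation}
Q=1+p+q+e,\qquad2p\leq Q\leq2q. \label{pq}
\end{equation}

\begin{theorem}
\label{barriers}
Let $M,p,q$ be as above and let $0\leq H<h$. There are $\tau_{\ast}\in(0,\pi/2)$ and two continuous families of barriers $R_{t}^{1}$, $R_{t}^{2}$, $t>0$, such that:

\emph{(a)} the boundaries of $R_{t}^{1}$ and $R_{t}^{2}$ have CMC $H$ and $-H$, respectively;

\emph{(b)} $\pinf R_{t}^{1}\subset\{\tau<\tau_{\ast}\}$ and $\pinf R_{t}^{2}\subset\{\tau>\tau_{\ast}\}$;

\emph{(c)} as $t\rightarrow\infty$, $R_{t}^{1}$ and $R_{t}^{2}$ converge to the spheres $\{\tau=0\}$ and $\{\tau=\pi/2\}$ of $\pinf M$;

\emph{(d)} $R_{t}^{1}\supset\{\tau=0,\ r\geq t\}$ and $R_{t}^{2}\supset\{\tau=\pi/2,\ r\geq t\}$.
\end{theorem}

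Before the proof we reduce the problem to an ODE and establish two lemmas. The metric of $M$ is $dr^{2}+\sinh^{2}r\,(g_{hor}+\cosh^{2}r\,g_{ver})$, where $g_{hor}+g_{ver}$ is the round metric split by the Hopf fibration. Since $\tau$ is constant on the Hopf fibers, $(r,\tau)$ is a Riemannian submersion over the interior of a quadrant $D$ of the hyperbolic plane. We view $D$ in the hyperboloid model, with coordinates
\[
w=\cosh r,\qquad x=\sinh r\cos\tau,\qquad y=\sinh r\sin\tau .
\]
The volume density of the fibers is $\omega=x^{p}y^{q}w^{e}$.

Let $\gamma(s)=(w,x,y)$ be a unit speed curve in $D$. Let $\nu=(\nu_{w},\nu_{x},\nu_{y})$ be obtained by turning $\gamma^{\prime}$ counterclockwise through a right angle, and define $k$ by $\nu^{\prime}=k\gamma^{\prime}$. Then $\gamma^{\prime\prime}=\gamma-k\nu$. Set
\[
(a_{0},a_{1},a_{2})=\Big(\frac{w^{\prime}}{w},\frac{x^{\prime}}{x},\frac{y^{\prime}}{y}\Big),\qquad
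(\kappa_{0},\kappa_{1},\kappa_{2})=\Big(\frac{\nu_{w}}{w},\frac{\nu_{x}}{x},\frac{\nu_{y}}{y}\Big),
\]
and $\lambda=H/h\in[0,1)$, $\sigma=\sqrt{1-\lambda^{2}}$. The hypersurface over $\gamma$, with $\nu$ as outer normal, has CMC $H$ if and only if
\begin{equation}
k+p\kappa_{1}+q\kappa_{2}+e\kappa_{0}=Q\lambda. \label{ode}
\end{equation}
Differentiation gives
\begin{equation}
\kappa_{i}^{\prime}=a_{i}(k-\kappa_{i}),\qquad a_{i}^{\prime}=1-k\kappa_{i}-a_{i}^{2}. \label{der}
\end{equation}
Since $(\gamma,\gamma^{\prime},\nu)$ is a positive Lorentz orthonormal frame, we have $|\kappa_{0}|<1$ and
\begin{gather}
a_{i}a_{j}+\kappa_{i}\kappa_{j}=1\ \ (i\neq j),\quad a_{1}^{2}+\kappa_{1}^{2}=1+x^{-2},\quad a_{2}^{2}+\kappa_{2}^{2}=1+y^{-2},\label{frame}\\
x^{\prime}=wy(\kappa_{2}-\kappa_{0}),\quad y^{\prime}=wx(\kappa_{0}-\kappa_{1}),\quad w^{\prime}=xy(\kappa_{2}-\kappa_{1}). \label{cross}
\end{gather}

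For $t>0$, let $\gamma_{t}^{1}$ and $\gamma_{t}^{2}$ be the solutions of \eqref{ode} which start orthogonally from the sides $\{y=0\}$ and $\{x=0\}$ of $D$, at distance $t$ from $o$. Their local existence is standard (compare \cite{Hs}). Indeed, if $v$ is the distance to the side $\{y=0\}$ and $\pi_{1}$ is the slope of the curve in Fermi coordinates, then \eqref{ode} has the Briot--Bouquet form $v\,d\pi_{1}/dv=-q\pi_{1}+O(v)+O(\pi_{1}^{3})$. So there is a unique analytic solution with $\pi_{1}(0)=0$, and it depends analytically on $t$. By uniqueness the curve is symmetric about the side, so it generates a smooth hypersurface. The other side is analogous.

\begin{lemma}
\label{order}
Each curve $\gamma_{t}^{i}$ is defined for all $s>0$ and satisfies there
\[
x^{\prime}>0,\quad y^{\prime}>0,\quad\kappa_{1}<\kappa_{0}<\kappa_{2},\quad\kappa_{1}<k<\kappa_{2}.
\]
Moreover, $\alpha=\lambda-\kappa_{1}$ and $\beta=\kappa_{2}-\lambda$ satisfy
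\begin{equation}
0<\beta\leq\alpha\leq Q\beta,\qquad a_{1}a_{2}\geq\sigma^{2}+\alpha\beta. \label{ab}
\end{equation}
\end{lemma}

\begin{proof}
Put $\chi=k-\kappa_{1}$ and $\psi=\kappa_{2}-k$. Differentiating \eqref{ode} and using \eqref{der}, we find
\begin{equation}
\begin{split}
(x^{p+1}w^{e}\chi)^{\prime} & =x^{p+1}w^{e}\big(qa_{2}\psi+ea_{0}(\kappa_{0}-\kappa_{1})\big),\\
(y^{q+1}w^{e}\psi)^{\prime} & =y^{q+1}w^{e}\big(pa_{1}\chi+ea_{0}(\kappa_{2}-\kappa_{0})\big).
\end{split}
\label{coop}
\end{equation}
Wherever $a_{1},a_{2}>0$, \eqref{cross} gives $\kappa_{1}<\kappa_{0}<\kappa_{2}$ and $a_{0}>0$.

At the initial point of $\gamma_{t}^{1}$ we have $\kappa_{0},\kappa_{1}<0$ and $k=\kappa_{2}$, so $\kappa_{2}>0$ by \eqref{ode}. Thus $\kappa_{1}\kappa_{2}<1$ and $\chi>0$ there. At the initial point of $\gamma_{t}^{2}$ we have $\kappa_{2}=\coth t=1/\kappa_{0}$ and $k=\kappa_{1}$. By \eqref{ode} and \eqref{pq},
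\[
(p+1)(\kappa_{1}\kappa_{2}-1)=Q\lambda\kappa_{2}-q\kappa_{2}^{2}-(Q-q)\leq-(\kappa_{2}-1)(q\kappa_{2}+q-Q)<0 .
\]
Thus $\kappa_{1}\kappa_{2}<1$ and $\psi>0$ there. In both cases \eqref{frame} and \eqref{coop} show that $a_{1},a_{2},\chi,\psi$ are positive for small $s>0$.

Consider the maximal interval $(0,s_{1})$ on which they are positive. There, by \eqref{ode}, $\lambda$ is the mean of $Q$ numbers of $[\kappa_{1},\kappa_{2}]$, of which $p$ equal $\kappa_{1}$ and $q$ equal $\kappa_{2}$. Hence $\alpha,\beta>0$, $q\beta\leq(Q-q)\alpha$ and $p\alpha\leq(Q-p)\beta$. Since
\[
a_{1}a_{2}=1-\kappa_{1}\kappa_{2}=\sigma^{2}+\lambda(\alpha-\beta)+\alpha\beta,
\]
we obtain \eqref{ab}. Suppose that $s_{1}<\infty$. As $x$ and $y$ increase, the solution extends beyond $s_{1}$. Then \eqref{ab} and \eqref{coop} show that $a_{1},a_{2},\chi,\psi$ are positive at $s_{1}$, a contradiction.
\end{proof}

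Under a normal variation $f\nu$, the quantities $k$ and $\kappa_{i}$ vary by $-f^{\prime\prime}+(1-k^{2})f$ and $-a_{i}f^{\prime}+(1-\kappa_{i}^{2})f$. So the Jacobi operator of \eqref{ode} is $L=L_{0}+V$, where
\[
L_{0}f=\omega^{-1}(\omega f^{\prime})^{\prime},\qquad V=k^{2}+p\kappa_{1}^{2}+q\kappa_{2}^{2}+e\kappa_{0}^{2}-Q .
\]

\begin{lemma}
\label{super}
Along each $\gamma_{t}^{i}$ there is a positive decreasing function $\phi(s)$, $s>0$, such that $L\phi<0$ and $x^{p-1}y^{q-1}\phi$ is nondecreasing.
\end{lemma}

\begin{proof}
Sum $(\kappa-\kappa_{1})(\kappa_{2}-\kappa)$ over the $Q$ numbers $\kappa$ which appear in \eqref{ode}. All terms are nonnegative and the term $\kappa=k$ is $\chi\psi$. This gives
\begin{equation}
V\leq-Q\sigma^{2}+Q\alpha\beta-\chi\psi. \label{V}
\end{equation}
If $f^{\prime}=-ja_{2}f$ for some function $j(s)$, then \eqref{ode}, \eqref{der} and \eqref{frame} give
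\begin{equation}
\frac{L_{0}f}{f}=j(j+1-q)a_{2}^{2}-j^{\prime}a_{2}-jB_{2}, \label{L0}
\end{equation}
where, by \eqref{pq},
\[
B_{2}=Q-q-\kappa_{2}(Q\lambda-q\kappa_{2})=(Q-q)\sigma^{2}+(2q-Q)\lambda\beta+q\beta^{2}\geq q\beta^{2}.
\]
The same formula holds with $a_{1},p$ in place of $a_{2},q$ and with
\[
B_{1}=Q-p-\kappa_{1}(Q\lambda-p\kappa_{1})=(Q-p)\sigma^{2}+(Q-2p)\lambda\alpha+p\alpha^{2}\geq p\alpha^{2}.
\]

Assume first that $p=3$. Let $f_{1}=x^{1-p}$, $f_{2}=y^{1-q}$ and $\phi=\sqrt{f_{1}f_{2}}$. Then
\[
\frac{L_{0}\phi}{\phi}\leq\frac{1}{2}\Big(\frac{L_{0}f_{1}}{f_{1}}+\frac{L_{0}f_{2}}{f_{2}}\Big)\leq-\frac{6\alpha^{2}+q(q-1)\beta^{2}}{2}\leq-\sqrt{6q(q-1)}\,\alpha\beta .
\]
As $q\geq4$, we have $\sqrt{6q(q-1)}\geq2q\geq Q$. So $L\phi\leq-Q\sigma^{2}\phi$ by \eqref{V}.

It remains to treat $\mathbb{H}^{8}$, where $p=2$, $q=4$, $e=0$ and $Q=7$. Put $\mu=\kappa_{2}-\kappa_{1}$ and $\theta=\chi/\mu\in(0,1)$. By \eqref{ode} and \eqref{coop},
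\[
\alpha=\frac{4+\theta}{7}\mu,\qquad\beta=\frac{3-\theta}{7}\mu,\qquad\theta^{\prime}=(4+\theta)(1-\theta)a_{2}-\theta(3-\theta)a_{1}.
\]
Define $\phi>0$ by
\[
\phi^{\prime}=-ja_{2}\phi,\qquad j=\frac{13-3\theta^{4}}{5}\in[2,3).
\]
We insert this in \eqref{L0} and use \eqref{V}, $B_{2}\geq4\beta^{2}$, $dj/d\theta\leq0$ and $a_{1}a_{2}\geq\alpha\beta$. The result is
\[
\frac{L\phi}{\phi}\leq-7\sigma^{2}-\frac{A_{1}(\theta)}{25}a_{2}^{2}-\frac{2A_{2}(\theta)}{245}\mu^{2},
\]
where
\begin{align*}
A_{1} & =26-240\theta^{3}+213\theta^{4}+60\theta^{5}-9\theta^{8},\\
A_{2} & =6\theta^{4}(3+\theta)(3-\theta)^{2}-79\theta^{2}-16\theta+24 .
\end{align*}
We check that both polynomials are positive on $[0,1]$. Since $60\theta^{5}-9\theta^{8}\geq48\theta^{5}\geq48\theta^{4}-12\theta^{3}$,
\[
A_{1}\geq26-252\theta^{3}+261\theta^{4}\geq26-63\,(21/29)^{3}>0 .
\]
For $\theta\leq2/5$ we have $A_{2}>0$ because $79\theta^{2}+16\theta<24$. Next, $(3+\theta)(3-\theta)^{2}\geq27-11\theta$ on $[0,1]$, so that
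\[
A_{2}\geq A_{3}:=162\theta^{4}-66\theta^{5}-79\theta^{2}-16\theta+24 .
\]
On $[2/5,1]$ the second derivative $\theta^{2}(1944-1320\theta)-158$ of $A_{3}$ is positive. There $A_{3}$ lies above its tangent line at $2/3$, which is $\frac{124}{81}+\frac{148}{27}(\theta-\frac{2}{3})$ and is positive for $\theta\geq2/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{barriers}]
By Lemma \ref{order}, $r$ increases along $\gamma_{t}^{i}$ and $(xy)^{\prime}=(a_{1}+a_{2})xy\geq2\sigma xy$. So $\gamma_{t}^{i}$ is a graph $\tau=\tau_{t}^{i}(r)$ over $[t,\infty)$. Since $|\tau^{\prime}|\leq1/\sinh r\leq(xy)^{-1/2}$,
\begin{equation}
\int_{s}^{\infty}|\tau^{\prime}|\leq\frac{1}{\sigma\sqrt{x(s)y(s)}}. \label{tail}
\end{equation}
In particular $\gamma_{t}^{i}$ has an endpoint $\tau^{i}(t)$ at infinity. Let $R_{t}^{1}$ and $R_{t}^{2}$ be the closures in $\overline{M}$ of $\{r\geq t,\ \tau\leq\tau_{t}^{1}(r)\}$ and $\{r\geq t,\ \tau\geq\tau_{t}^{2}(r)\}$. Their outer normals are $\nu$ and $-\nu$. They satisfy (a) and (d), and they depend continuously on $t$ by \eqref{tail}.

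For $t\geq1$, one of $\kappa_{1},\kappa_{2}$ is uniformly bounded along $\gamma_{t}^{i}$ by \eqref{frame}. Hence so are the other one and $k$, by Lemma \ref{order}. Therefore $xy\geq c\sinh t$ at some fixed $s>0$. Together with \eqref{tail} and $|\tau^{\prime}|\leq1/\sinh t$, this gives (c).

Property (b) is a consequence of the following two claims.

\smallskip
\emph{Claim 1. The function $\tau^{1}$ is strictly decreasing and $\tau^{2}$ is strictly increasing.}

Let $J=(-1)^{i}\langle\partial_{t}\gamma_{t}^{i},\nu\rangle$, so that $LJ=0$ and $J(0)=1$. With $\phi$ as in Lemma \ref{super}, put $Z=\omega(\phi J^{\prime}-J\phi^{\prime})$. As $s\rightarrow0$ we have $\omega\phi=O(xy)\rightarrow0$. Since $\phi^{\prime}<0$, it follows that $\liminf_{s\rightarrow0}Z\geq0$. Moreover $Z^{\prime}=-\omega JL\phi>0$ as long as $J>0$. So $J/\phi$ increases as long as $J>0$, and $J$ never vanishes. In particular
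\begin{equation}
J\geq c\,x^{1-p}y^{1-q}\qquad\text{for }s\geq1. \label{Jlow}
\end{equation}

For $s\geq1$, $a_{1}$ and $a_{2}$ are bounded above by \eqref{frame}, and hence away from zero by \eqref{ab}. So $x$ and $y$ grow exponentially, and $\kappa_{2}-\kappa_{1}=w^{\prime}/(xy)\leq w/(xy)$ decays exponentially. By Lemma \ref{order} and \eqref{frame}, $k,\kappa_{i}\rightarrow\lambda$ and $a_{i}\rightarrow\sigma$ at an exponential rate. Thus $x,y,w^{\prime}$ are asymptotic to positive multiples of $\exp(\sigma s)$, and $LJ=0$ is an exponentially small perturbation of
\[
J^{\prime\prime}+(Q-1)\sigma J^{\prime}-Q\sigma^{2}J=0 .
\]
Every nonzero solution of $LJ=0$ is therefore asymptotic to a nonzero multiple of $\exp(\sigma s)$ or of $\exp(-Q\sigma s)$. The second case is excluded by \eqref{Jlow}, because $p+q-2<Q$. It follows that
\[
(-1)^{i}\,\partial_{t}\tau_{t}^{i}(r)=\frac{J}{r^{\prime}\sinh r}=\frac{J}{w^{\prime}}
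\]
is positive and, for each $t$, has a positive limit as $r\rightarrow\infty$. Integrating in $t$ and applying Fatou's lemma we obtain Claim 1.

\smallskip
\emph{Claim 2. As $t\rightarrow0$, $\tau^{1}(t)$ and $\tau^{2}(t)$ have the same limit $\tau_{\ast}$.}

Since $\nu$ is a unit vector, $x^{2}\kappa_{1}^{2}+y^{2}\kappa_{2}^{2}\geq1$. By \eqref{ab}, $\alpha$ and $\beta$ are then both at least $c/r$ in a fixed neighborhood of $o$. There, by \eqref{cross} and \eqref{ab}, the quotient
\[
\frac{(y^{2})^{\prime}}{(x^{2})^{\prime}}=\frac{\kappa_{0}-\kappa_{1}}{\kappa_{2}-\kappa_{0}}=\frac{\alpha+O(1)}{\beta+O(1)}
\]
lies between two positive constants independent of $t$. Let $\gamma$ be the limit of the curves $\gamma_{t}^{i}$ along some sequence $t\rightarrow0$. Then $\gamma$ starts at $o$, and along it both $x$ and $y$ are comparable to $s$ for small $s$. So $\gamma$ lies in the interior of $D$ for $s>0$, it solves \eqref{ode}, and $|k|\leq C/s$ near $o$. By \eqref{tail} the endpoints converge to that of $\gamma$. It suffices to show that there is only one curve $\gamma$ with these properties.

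The hypersurface over $\gamma$ has CMC and area $O(r^{n-1})$ in the ball of radius $r$ about $o$. By the monotonicity formula, its blow-up limits at $o$ are minimal cones. By the bound on $k$, the rescaled curves subconverge smoothly away from $o$. Each limit is thus a ray in the open quadrant which generates a minimal cone, and the only such ray has slope $c_{0}=\sqrt{q/p}$. So near $o$ the curve is a graph $y=y(x)$, and both $v=y/x$ and $u=dy/dx$ tend to $c_{0}$. In the variable $\xi=\log x$, equation \eqref{ode} reads
\[
\frac{dv}{d\xi}=u-v,\qquad\frac{du}{d\xi}=(1+u^{2})\Big(\frac{q}{v}-pu\Big)+x\Psi(x,v,u),
\]
with $\Psi$ smooth near $(0,c_{0},c_{0})$. The difference $U$ of two such solutions satisfies
\[
\frac{dU}{d\xi}=(A+o(1))U\ \text{ as }\xi\rightarrow-\infty,\qquad A=\begin{pmatrix}-1&1\\-(p+q)&-(p+q)\end{pmatrix}.
\]
The matrix $A$ has negative trace and positive determinant. Hence some positive definite quadratic form in $U$ is nonincreasing for $\xi$ near $-\infty$. As $U\rightarrow0$ when $\xi\rightarrow-\infty$, we get $U\equiv0$. This proves Claim 2 and the theorem.
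\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Exchanging $K$ and $\overline{\Omega}$ if necessary, we may assume $H\geq0$. Suppose first that $M$ is not one of the three excepted spaces. Let $K=\{\tau\leq\tau_{\ast}\}\subset\pinf M$, whose boundary is a product $\mathbb{S}^{p}\times\mathbb{S}^{q}$, and assume that $F$ solves $P(K,H)$. We apply Lemma \ref{slide} to $F$ and $R_{t}^{1}$, and then to the closure of $M\setminus F$ and $R_{t}^{2}$. By (d), in normal coordinates at $o$,
\[
(\mathbb{R}^{p+1}\times\{0\})\setminus\{o\}\subset F,\qquad(\{0\}\times\mathbb{R}^{q+1})\setminus\{o\}\subset M\setminus F .
\]
So $o\in\partial F$. A local defining function of $\partial F$, nonpositive on $F$, has a maximum at $o$ along the first subspace and a minimum along the second. Its differential vanishes at $o$, which contradicts the smoothness of $\partial F$.

Now let $H=0$ and let $M$ be $\mathbb{CH}^{4}$, $\mathbb{HH}^{2}$ or $\mathbb{OH}^{2}$. Take $p=q=3$ in the first two cases, $p=q=7$ in the third, and $K=\{\tau\leq\pi/4\}$. By \cite{BDG} and \cite[Theorem 2.1]{HS}, each side of the cone $\{\tau=\pi/4\}\subset\mathbb{R}^{2p+2}$ is foliated by the dilates of a smooth $O(p+1)\times O(p+1)$-invariant minimal hypersurface transversal to the rays from the origin. The Euclidean radius $\varrho$ increases along its profile curve, because $\varrho^{2}$ is strictly subharmonic on it.

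Identify $D$ with a quadrant of the Poincar\'e disk. Then $\omega\,ds$ is the Euclidean weighted length element multiplied by
\[
\Big(\frac{2}{1-\varrho^{2}}\Big)^{n-1}\Big(\frac{1+\varrho^{2}}{1-\varrho^{2}}\Big)^{e},
\]
which increases with $\varrho$. Hence the regions cut off from $o$ by these profile curves define barriers in $\overline M$ with boundaries of negative mean curvature. They satisfy (b), (c) and (d) with $\tau_{\ast}=\pi/4$, and the preceding argument applies.
\end{proof}

For the proof of Theorem \ref{exist} we use horospherical coordinates, and the notation of the previous proofs is no longer in force. Choose a point $\infty\in\operatorname{Int}K$. Then $\overline{M}\setminus\{\infty\}=N\times[0,\infty)$, where $N$ is a Carnot group of step at most two, with dilations $\delta_{t}$ and homogeneous dimension $Q\geq3$. There are left invariant bases $X_{i}$ and $T_{j}$ of its two layers such that $z\partial_{z}$, $zX_{i}$, $z^{2}T_{j}$ is an orthonormal frame of $M$. Left translations and the maps $(x,z)\mapsto(\delta_{t}x,tz)$ are isometries.

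Let $\Delta=\sum X_{i}^{2}$. Distances and balls in $N$ are those of the Carnot--Carath\'eodory metric, and $\rho$ is the distance to $K$. The set $\Omega\subset N$ is bounded. By \cite{MM}, $C^{1,1}$ domains in groups of step two satisfy the corkscrew condition from both sides. So there is $c>0$ such that
\begin{equation}
\begin{gathered}
\text{for }x\in N\text{ and }r>0\text{ with }r\geq\rho(x),\\
\text{the set }K\cap B(x,2r)\text{ contains a ball }B(y,cr).
\end{gathered}
\label{cork}
\end{equation}

If $f>0$, the outer normal of $\{z\geq f\}$ is
\[
\frac{1}{W}\Big(-z\partial_{z}+\sum(X_{i}f)zX_{i}+\sum(fT_{j}f)z^{2}T_{j}\Big),\quad W=\sqrt{1+|Xf|^{2}+f^{2}|Tf|^{2}} .
\]
Its divergence along the graph, which is $n-1$ times the mean curvature, is
\[
\mathcal{M}[f]=\frac{Q}{W}+f\sum X_{i}\Big(\frac{X_{i}f}{W}\Big)+f^{2}\sum T_{j}\Big(\frac{fT_{j}f}{W}\Big).
\]
Write $X^{I}$ for a product of $|I|$ of the fields $X_{i}$. Since the $T_{j}$ are combinations of brackets of the $X_{i}$,
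\begin{equation}
\mathcal{M}[\varepsilon g]=Q+\varepsilon^{2}\mathcal{Y}[g]+\varepsilon^{4}\mathcal{R}(\varepsilon^{2},g),\qquad\mathcal{Y}[g]=g\Delta g-\frac{Q}{2}|Xg|^{2}, \label{exp}
\end{equation}
where $\mathcal{R}$ is a smooth function of $\varepsilon^{2}$ and of the quantities $g^{|I|-1}X^{I}g$, $|I|\leq4$. Let $\mathcal{A}$ be the algebra of smooth functions $v$ on $\Omega$ such that $\rho^{|I|}X^{I}v$ is bounded for every $I$.

\begin{lemma}
\label{LN}
There is a smooth solution $g$ of $\mathcal{Y}[g]=-Q/2$ in $\Omega$ with $C^{-1}\rho\leq g\leq C\rho$ and $g^{|I|-1}X^{I}g\in\mathcal{A}$ for all $I$. The linearization at $0$ of $v\mapsto\mathcal{Y}[ge^{v}]$, namely
\[
\mathcal{L}v=g^{Q}\sum X_{i}(g^{2-Q}X_{i}v)-Qv,
\]
maps $\mathcal{A}$ onto $\mathcal{A}$.
\end{lemma}

\begin{proof}
We use the interior regularity theory for $\Delta$ and its fundamental solution, which is positive and homogeneous of degree $2-Q$ (see \cite{Fo}, \cite{BLU}). Let $a=(Q-2)/2$ and $b=1+2/a$. For a suitable constant multiple $u$ of $g^{-a}$, the equation becomes $\Delta u=u^{b}$. It is invariant under left translations and under $u\mapsto t^{a}u\circ\delta_{t}$, and its weak solutions obey the comparison principle.

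Exhaust $\Omega$ by open sets $\Omega_{l}\Subset\Omega$. Minimizing the convex energy, we get solutions $0\leq u_{l}\leq l$ in $\Omega_{l}$ with boundary value $l$. Fix $x\in\Omega$ and rescale so that $\rho(x)=1$. We bound $u_{l}(x)$ for large $l$.

In exponential coordinates $\xi$ centered at $x$, the function $A(\delta^{2}-|\xi|^{2})^{-a}$ is a supersolution on $\{|\xi|<\delta\}\Subset\Omega$, for a fixed small $\delta$ and a fixed large $A$. So $u_{l}(x)\leq C$.

Take $B(y,c)\subset K\cap B(x,2)$ as in \eqref{cork}. Let $V$ be the potential of a fixed nonnegative bump function, translated so as to be supported in $B(y,c)$, and let $V_{1}$ be the potential of $V^{b}$. The function $U=tV-t^{b}V_{1}$ is bounded above and satisfies $\Delta U=t^{b}V^{b}\geq U_{+}^{b}$ in $\Omega$. For a fixed small $t$ it is positive on the closure of $B(y,2)$. So $u_{l}(x)\geq U(x)\geq C^{-1}$.

These bounds hold locally uniformly in $x$. Hence a subsequence converges to a solution $u$ comparable to $\rho^{-a}$. Rescaled interior estimates give the bounds on its derivatives.

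Finally, let $\varphi\in\mathcal{A}$. By the Lax--Milgram theorem, $\mathcal{L}v=\varphi$ has a weak solution in $\Omega_{l}$ with zero boundary values. Comparison with constants gives $|v|\leq\sup|\varphi|/Q$. By rescaled interior estimates a subsequence converges to a solution in $\mathcal{A}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
It suffices to treat $H=h(1-\varepsilon^{2}/2)$ with $\varepsilon>0$ small. Constants below do not depend on $\varepsilon$.

\smallskip
\emph{Existence.} By Lemma \ref{LN} there is $v_{1}\in\mathcal{A}$ with $\mathcal{L}v_{1}=-\mathcal{R}(0,g)$. Put
\[
\Phi(v)=\mathcal{M}\big[\varepsilon g\exp(\varepsilon^{2}v_{1}+v)\big]-(n-1)H .
\]
For $x\in\Omega$ consider the chart $\iota_{x}(\xi)=x\cdot\delta_{\varepsilon g(x)}\xi$, $|\xi|\leq1$. Let $C^{l,1/2}$ denote the space of functions on $\Omega$ with finite norm $\sup_{x}\Vert v\circ\iota_{x}\Vert_{C^{l,1/2}}$. By \eqref{exp}, $\Phi(0)=O(\varepsilon^{6})$ in $C^{0,1/2}$.

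The isometry of $M$ which corresponds to $\iota_{x}$ turns $\varepsilon g\exp(\varepsilon^{2}v_{1})$ into a function equal to $1+O(\varepsilon)$ together with its derivatives. So $\Phi:C^{2,1/2}\rightarrow C^{0,1/2}$ is smooth, $D\Phi$ and $D^{2}\Phi$ are uniformly bounded on bounded sets, and $D\Phi(0)$ is uniformly elliptic in the charts. By \eqref{exp}, for constants $s$ in a bounded interval,
\begin{equation}
D\Phi(s)1=-Q\varepsilon^{2}e^{2s}+O(\varepsilon^{4}). \label{zero}
\end{equation}
In particular the zeroth order coefficient of $D\Phi(0)$ is at most $-\varepsilon^{2}$. Solving on an exhaustion, and using the maximum principle and Schauder estimates \cite{GT}, we get a right inverse of $D\Phi(0)$ of norm at most $C\varepsilon^{-2}$. The operator is also injective. Indeed, if $v$ were in its kernel with $\sup v>0$, we would get a contradiction at an interior maximum of $v\circ\iota_{x}-\eta|\xi|^{2}$, with $\eta$ small and $v(x)>\sup v-\eta$.

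It follows that $v\mapsto v-D\Phi(0)^{-1}\Phi(v)$ is a contraction of a ball of radius $c\varepsilon^{2}$. Its fixed point $v_{\varepsilon}$ has norm $O(\varepsilon^{4})$. Let $f_{\varepsilon}=\varepsilon g\exp(\varepsilon^{2}v_{1}+v_{\varepsilon})$, extended by $0$ outside $\Omega$. It is comparable to $\varepsilon\rho$, so $F_{\varepsilon}=\{z\geq f_{\varepsilon}\}$ solves $P(K,H)$. In the charts its boundary is $C^{2}$ close to a horosphere, and hence it is strictly convex.

The norms above are equivalent for different $\varepsilon$, so $f_{\varepsilon}$ depends smoothly on $\varepsilon$ by the implicit function theorem. The function $u=\varepsilon\partial_{\varepsilon}\log f_{\varepsilon}$ satisfies $D\Phi(v_{\varepsilon})u=-Q\varepsilon^{2}$. Comparing with \eqref{zero} we get $u=1+O(\varepsilon^{2})>0$. So the graphs with $\varepsilon<\varepsilon_{0}$ foliate $\{0<z<f_{\varepsilon_{0}}\}$.

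\smallskip
\emph{Uniqueness.} Let $F$ be any solution of $P(K,H)$, with boundary $S$. We first show that
\begin{equation}
\{z\geq C\varepsilon\rho\}\subset F\subset\{z\geq C^{-1}\varepsilon\rho\}. \label{trap}
\end{equation}
Let $f_{\varepsilon}^{0}$ be the function constructed above for the particular domain $\{|\xi|<1\}\subset N$. Then $f_{\varepsilon}^{0}\leq C\varepsilon$ and $f_{\varepsilon}^{0}(0)\geq c\varepsilon$. Dilate the barrier $\{0<z\leq f_{\varepsilon}^{0}\}$ by factors $0<t\leq c\rho(x)$ and translate it to $x\in\Omega$. Lemma \ref{slide}, applied to the closure of $M\setminus F$, gives the second inclusion.

The barrier $\{z\geq f_{\varepsilon}^{0}\}$ misses $0\in N$ and contains the geodesic ball with center $(0,1)$ and radius $\log(1/\varepsilon)-C$. The geodesic symmetry at $(0,1)$ exchanges $0$ and $\infty$. It maps this barrier to a compact subset of $N\times[0,\infty)$, which contains the same ball and whose asymptotic boundary does not depend on $\varepsilon$. Given $(x,z)\in M$, let $r=\max\{z,\rho(x)\}$ and take $y$ as in \eqref{cork}. Dilate the last barrier by factors $0<t\leq c^{\prime}r$, with $c^{\prime}$ small, and translate it to $y$. By Lemma \ref{slide}, $F$ contains the ball with center $(y,c^{\prime}r)$ and radius $\log(1/\varepsilon)-C$. The distance from $(x,z)$ to this center is at most $\log(r/z)+C$. This gives the first inclusion.

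By \eqref{trap}, $S$ lies over $\Omega$ and $|\log(z/f_{\varepsilon})|\leq s_{0}$ on $S$, with $s_{0}$ independent of $\varepsilon$. By \eqref{zero} and $v_{\varepsilon}=O(\varepsilon^{4})$, for small $\varepsilon$ we have
\begin{equation}
\frac{d}{ds}\mathcal{M}[e^{s}f_{\varepsilon}]\leq-c\varepsilon^{2}\qquad\text{for }|s|\leq s_{0}. \label{mono}
\end{equation}
Suppose that $s=\sup_{S}\log(z/f_{\varepsilon})$ is positive. Given $0<\eta<s/2$, choose $(x,z)\in S$ with $\log(z/f_{\varepsilon}(x))>s-\eta$. On the part of $S$ over the chart $\iota_{x}$, the function $\log(z/f_{\varepsilon})-\eta|\xi|^{2}$ has an interior maximum $s^{\prime}\in(s-\eta,s]$. The region above the graph of $\tilde{f}=f_{\varepsilon}\exp(s^{\prime}+\eta|\xi|^{2})$ is contained in $F$, by \eqref{trap}, and this graph touches $S$. At the contact point $\mathcal{M}[\tilde{f}]\geq(n-1)H$. On the other hand, \eqref{mono} gives
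\[
\mathcal{M}[\tilde{f}]\leq(n-1)H-c\varepsilon^{2}s/2+C\eta,
\]
which is a contradiction for small $\eta$. So $s\leq0$. In the same way $\inf_{S}\log(z/f_{\varepsilon})\geq0$. Hence $S$ is contained in the graph of $f_{\varepsilon}$, and $F=F_{\varepsilon}$ by \eqref{trap}.
\end{proof}

\end{document}
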